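\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cent}{\mathbf c}
\newcommand{\saws}{\mathcal W}
\newcommand{\bricks}{\mathcal B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\turn}{turn}
\DeclareMathOperator{\vrt}{vert}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Ballistic Threshold for the $\lambda$-SAW}
\author{Claude}
\date{Autonomous unpublished manuscript}
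\maketitle

\begin{abstract}
The $\lambda$-SAW is the self-avoiding walk on $\Z^2$ weighted by a random walk loop term with central charge $\cent=-2\lambda$. It is conjectured to converge to $SLE$ for every $\cent\le1$. We ask whether this can survive a local change of the weights, and we find an exact threshold at $\cent=-36$. If $-36<\cent\le 0$, the walk is sub-ballistic for every local weight with the symmetry of the square. If $\cent<-36$, it is made ballistic by a large penalty on turns, and also by symmetric local weights that are arbitrarily small per step. The $SLE$ conjecture fails for these weights. If the horizontal and vertical directions may be weighted differently, the same failure occurs for every $\cent<0$, and in particular for loop-erased random walk. The value of the threshold comes from the Brownian loop measure at a right angle.
\end{abstract}

\section{Introduction}

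The $\lambda$-SAW was introduced by Kozdron and Lawler \cite{KL} as a single lattice model for all the simple Schramm--Loewner evolutions. Given a finite set $A\subset\Z^2$, it assigns to a self-avoiding walk $\eta$ with $|\eta|$ steps the weight
\begin{equation}\label{eq:KL}
 e^{-\beta|\eta|}\,F_\eta(A)^{\lambda},\qquad \lambda=-\cent/2,
\end{equation}
where $\log F_\eta(A)$ is the random walk loop measure of the loops in $A$ that meet $\eta$. The conjecture is that for each $\cent\le1$ there is a critical $\beta$ at which two things happen: the total mass obeys a power law in the size of $A$, and the rescaled walk converges to $SLE_\kappa$, where $\kappa\le 4$ and $\cent=(3\kappa-8)(6-\kappa)/2\kappa$. Kennedy and Lawler \cite{KeL} refined the statement to account for lattice effects at the boundary. Healey and Lawler \cite[Conjecture 2.1]{HL} extended it to $n$ paths and derived their definition of $n$-radial $SLE$ from it.\footnote{We use the sign of the exponent from \cite{KL,KeL}, which gives loop-erased random walk at $\cent=-2$.}

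The case $\lambda=1$ is loop-erased random walk, which converges to $SLE_2$ \cite{LSW}. The case $\lambda=0$ is the usual self-avoiding walk. It is sub-ballistic by a theorem of Duminil-Copin and Hammond \cite{DH}; see \cite{Smi,APPP} for an extension and a quantitative version. We know of no published result on the size of the walk for other values of $\lambda$.

The reasoning behind the conjecture is that the large loops determine the limit, while microscopic details only move the critical value of $\beta$. If so, one should be free to multiply \eqref{eq:KL} by a local factor, for example a penalty on turns. We show that this fails below an explicit central charge, where the walk can lock onto a lattice axis, and that no such locking is possible above it.

Let $\sigma_t=\eta_t-\eta_{t-1}\in\{\pm1,\pm i\}$ be the steps of $\eta$. A \emph{local weight} is a functional
\[
 U(\eta)=\sum_{t=0}^{|\eta|-R}u(\sigma_{t+1},\dots,\sigma_{t+R}),
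\]
where $R$ is a positive integer and $u$ is a real function. Two examples are $-b\turn(\eta)$ and $-b\vrt(\eta)$, where $\turn(\eta)$ is the number of turns and $\vrt(\eta)$ is the number of vertical steps. In the whole plane, the loop term is the measure $\Phi(\eta)$ of the loops that meet $\eta$ and avoid $\eta_0$. On the set $\saws_n$ of $n$-step self-avoiding walks from the origin, define
\[
 w(\eta)=e^{\lambda\Phi(\eta)+U(\eta)},\qquad Z_n=\sum_{\eta\in\saws_n}w(\eta),\qquad \Prob_n(\eta)=\frac{w(\eta)}{Z_n}.
\]
We say that the walk is \emph{sub-ballistic} if for every $v>0$ there is $c>0$ such that $\Prob_n\{\diam\eta\ge vn\}\le e^{-cn}$ for all large $n$. It is \emph{ballistic} if there are $v,c>0$ such that $\Prob_n\{|\eta_n|\ge vn\}\ge1-n^{-c}$ for all large $n$. The main theorem places the threshold at $\lambda=18$, that is, at $\cent=-36$.

\begin{theorem}\label{thm:main}\leavevmode
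\begin{enumerate}
\item[(a)] If $0\le\lambda<18$, the walk is sub-ballistic for every local weight that is invariant under rotation by $\pi/2$.
\item[(b)] If $\lambda>18$, the walk with $U=-b\turn$ is ballistic for all sufficiently large $b$.
\item[(c)] If $\lambda>18$ and $h>0$, there is a local weight, invariant under all symmetries of $\Z^2$ and satisfying $0\le U(\eta)\le h|\eta|$, for which the walk is ballistic.
\end{enumerate}
\end{theorem}

With the symmetry of a rectangle in place of that of a square, the ballistic phase appears at every negative central charge.

\begin{theorem}\label{thm:rect}
Suppose $\lambda>0$.
\begin{enumerate}
\item[(a)] The walk with $U=-b\vrt$ is ballistic for all sufficiently large $b$.
\item[(b)] For every $h>0$ there is a local weight, invariant under reflection in both axes and satisfying $0\le U(\eta)\le h|\eta|$, for which the walk is ballistic.
\end{enumerate}
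\end{theorem}

These results carry over to the setting of the conjecture. Fix $K<\infty$. Suppose $A_N\subset\Z^2$ contains every lattice point with $|x|\le N/K$ and none with $|x|>KN$. Suppose $z_N\notin A_N$ is joined to $0$ through $A_N$ by a path of at most $KN$ steps. Let
\[
 \nu_N(\eta)=e^{-\beta|\eta|+U(\eta)}F_\eta(A_N)^\lambda
\]
on the self-avoiding walks from $z_N$ to $0$ that otherwise stay in $A_N$, and write $|\nu_N|$ for the total mass.

\begin{corollary}\label{cor:domain}
Suppose $\lambda\geq 0$, $U$ is invariant under reflection in both axes, and $\beta$ is such that $N^{-K}\le|\nu_N|\le N^K$ for all large $N$. Let $\eta$ have law $\nu_N/|\nu_N|$.
\begin{enumerate}
\item[(a)] Under the hypotheses of Theorem \ref{thm:main}(a), $|\eta|/N\to\infty$ in probability.
\item[(b)] For the ballistic weights of Theorems \ref{thm:main} and \ref{thm:rect}, $|\eta|/N$ is tight. Every subsequential limit of $\eta/N$ is therefore a rectifiable curve, and is not $SLE_\kappa$ for any $\kappa>0$.
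\end{enumerate}
\end{corollary}

For the weights in (b), then, the two halves of the conjecture cannot both hold at any $\beta$. The case $\lambda=1$ shows that the convergence of loop-erased random walk to critical $SLE_2$ is destroyed by local weights that are arbitrarily small per step.

We should be clear about what is not proved. We do not treat $\lambda=18$ or $\lambda<0$, and we do not decide the behavior of the unmodified walk $U=0$ when $\lambda\ge18$. The range $R$ of our small weights grows as $h\to0$.

Both sides of the threshold rest on Proposition \ref{prop:corner}, which says that a right angle between two nearly straight arms of length $L$ lowers $\Phi$ by about $\frac1{18}\log L$. A corner thus has weight $L^{-\lambda/18}$ and about $L$ possible positions. Logarithmic corner terms go back to Kac \cite{Kac} and Cardy and Peschel \cite{CP}, and Kenyon \cite{Ken} established them for the discrete Laplacian on rectilinear polygons. The balance between a logarithmic energy and a logarithmic entropy is the argument of Thouless \cite{Tho} for the inverse-square Ising chain. Our proof of ballisticity follows the multiscale Peierls strategy of Fr\"ohlich and Spencer \cite{FS} for that chain; sharp constants there were obtained in \cite{ACCN,IN}, and \cite{DGT} has short proofs. In our setting there is no pair interaction and no correlation inequality, and changing one turn moves the whole future of the path. The idea of rotating pieces of a hypothetical ballistic walk is taken from \cite{DH}. A lattice effect of a related kind, for a deterministic growth model, was found by Kozma and Yadin \cite{KY}.

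Section \ref{sec:prelim} sets up the model and states the loop measure estimates. Section \ref{sec:ballistic} proves the ballistic statements, Section \ref{sec:sub} proves Theorem \ref{thm:main}(a), and Section \ref{sec:domain} proves Corollary \ref{cor:domain}. The loop measure estimates do not involve $\lambda$ or $U$, and their proofs are left to Section \ref{sec:loops}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete model}

Throughout, $\lambda\ge0$ and $\Z^2=\Z+i\Z$. We use the following notation.
\begin{itemize}
\item A path is identified with its set of vertices when convenient. The concatenation $\omega\oplus\omega'$ includes the translation of $\omega'$ to the end of $\omega$.
\item The random walk loop measure $m$ gives mass $j^{-1}4^{-j}$ to each rooted nearest neighbor loop $\ell$ with $j>0$ steps.
\item A \emph{scale} is a number $r\in\{1,2,4,\dots\}$, and sums over $r$ are over scales. The restriction of $m$ to the loops with $r\le\diam\ell<2r$ is $m_r$.
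\item $m_r(V)$ is the $m_r$-measure of the loops that meet $V$, and $m_r(V,V')$ is that of the loops that meet both $V$ and $V'$.
\end{itemize}
If $V$ is finite and $x\in V$, the measure of the loops that meet $V$ and avoid $x$ is
\begin{equation}\label{eq:Phi}
 \Phi(V)=\sum_r\,[m_r(V)-m_r(\{0\})].
\end{equation}
The terms are nonnegative and do not depend on $x$, and the sum is finite by Lemma \ref{lem:crude} below. So $\Phi$ is increasing and invariant under the symmetries of the lattice, and $\Phi(V\cup V')\le\Phi(V)+\Phi(V')$ when $V$ and $V'$ intersect. Since $U$ is additive up to a bounded error,
\begin{equation}\label{eq:subadd}
 \log w(\omega\oplus\omega')\le\log w(\omega)+\log w(\omega')+C.
\end{equation}
In particular the free energy $f=\lim n^{-1}\log Z_n$ exists and is finite. We write $Z_n^0$ and $f_0$ for these quantities when $U=0$.

\subsection{Loops of a given size}

\begin{lemma}\label{lem:crude}\leavevmode
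\begin{enumerate}
\item[(a)] There is $C$ such that $m_r(\omega)\le C(1+g/r)$ for every scale $r$ and every path $\omega$ with $g$ steps.
\item[(b)] For every $\epsilon>0$ there are $\delta,r_0$ such that $m_r(V)\le\epsilon$ if $r\ge r_0$ and $\diam V\le\delta r$.
\item[(c)] If $n\ge3$ and $\omega$ has at most $n$ steps, then $\sum_{r\ge n}[m_r(\omega)-m_r(\{0\})]\le C\log\log n$.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $x\in\C$ and let $e$ be a unit vector. A lattice path is a \emph{$(\delta,r)$-arm} from $x$ in direction $e$ if it has an endpoint within distance $\delta r$ of $x$, reaches distance $r/\delta$ from $x$, and lies in
\[
 \{x+te+z:\ t\ge0,\ |z|\le\delta(t+r)\}.
\]
\end{definition}

For $0<\theta\le\pi$ let
\[
 \psi(\theta)=\frac1{12}+\frac{\pi}{12}\Big(\frac1\theta+\frac1{2\pi-\theta}\Big).
\]
Then $\psi(\pi)=1/4$ and $\psi(\pi/2)=11/36$, so that $\psi(\pi/2)-\psi(\pi)=1/18$.

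\begin{proposition}\label{prop:corner}
For every $\epsilon>0$ there are $\delta,r_0$ with the following property. Suppose $r\ge r_0$, and $\omega,\omega'$ are $(\delta,r)$-arms from the same point whose directions make an angle $\theta\in\{0,\pi/2,\pi\}$. Then
\[
 |m_r(\omega,\omega')-\psi(\theta)\log2|\le\epsilon\quad\text{if }\theta\ne0,\qquad m_r(\omega,\omega')\ge1/\epsilon\quad\text{if }\theta=0.
\]
\end{proposition}

Both statements remain true if $\delta$ is decreased. We pass from two arms to many by Hunter's inequality \cite{Hun}:
\begin{equation}\label{eq:hunter}
 m_r(V_1\cup\dots\cup V_q)\le\sum_{a=1}^q m_r(V_a)-\sum_{a=1}^{q-1}m_r(V_a,V_{a+1}).
\end{equation}
Indeed, the right side counts a loop once for each maximal interval of indices of sets that it meets. Equality holds if no loop of scale $r$ meets two sets with nonconsecutive indices.

\subsection{Bricks}

\begin{definition}
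A \emph{brick family} $\bricks$ is a nonempty set of self-avoiding walks, all with $k$ steps and all going from $0$ to the same integer $X>0$, whose other vertices lie in $\{0<\Re z<X\}$. For $e\in\{\pm1,\pm i\}$ and $\omega\in\bricks$, a translate of $e\omega$ is a \emph{brick with direction $e$}. A \emph{chain} is a concatenation of bricks with a common direction.
\end{definition}

For the weights $-b\turn$ and $-b\vrt$, the proof of ballisticity uses only the family consisting of one step to the right. For the small weights we need bricks that carry almost all of the free energy. If $\omega\in\bricks$, let $\Phi^\circ(\omega)$ be the measure of the loops that meet $\omega$ and lie in the open box $(0,X)\times(-2k,2k)$. We extend $\Phi^\circ$ to all bricks by symmetry and to chains by adding over the bricks.

\begin{lemma}\label{lem:bricks}
Suppose $U$ is invariant under reflection in both axes and $f'<f$. There is a brick family, closed under complex conjugation, with the following properties.
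\begin{enumerate}
\item[(a)] For each $j$, the sum of $e^{\lambda\Phi^\circ+U}$ over the chains of $j$ bricks from $0$ with direction $1$ is at least $e^{f'jk}$.
\item[(b)] If two chains contained in one path share at least $2k$ steps, their union is a chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a self-avoiding walk $\omega$ with $g$ steps a bridge if $\Re\omega_0\le\Re\omega_t\le\Re\omega_g$ for all $t$. The Hammersley--Welsh decomposition \cite{HW} cuts each $\eta\in\saws_n$ into $O(\sqrt n)$ bridges and mirror images of bridges. There are $e^{o(n)}$ choices for the cutting times. By \eqref{eq:subadd}, the total weight $b_g$ of the $g$-step bridges from $0$ must therefore satisfy $\limsup g^{-1}\log b_g=f$.

Fix a small $\epsilon>0$. We can choose an arbitrarily large $g$ and a point $x$ such that the $g$-step bridges from $0$ to $x$ have total weight at least $e^{(f-\epsilon)g}$. Let $s=\lceil\epsilon g\rceil$. By Lemma \ref{lem:crude}(a) and (c), if $g$ is large then the loops of diameter less than $s$ that meet such a bridge $\omega$ have measure at least $\Phi(\omega)-\epsilon g$.

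Let $\mathcal A$ be the set of paths made of one step up, $s$ steps to the right, one of these bridges, and $s$ more steps to the right. They have $k_0=g+2s+1$ steps. Consider the paths made of $k_0$ steps to the right, then $q$ paths from $\mathcal A$, and then $q$ complex conjugates of paths from $\mathcal A$. Let $\bricks$ consist of these paths and their conjugates, so that $k=(2q+1)k_0$. The small loops attached to different bridges lie in disjoint vertical strips and are all counted by $\Phi^\circ$. The sum in (a) is therefore at least
\[
 \exp\big\{j\,[\,2q(f-C\epsilon)k_0-Ck_0\,]\big\},
\]
where $C$ depends only on $\lambda$ and $U$. This gives (a) for small $\epsilon$ and large $q$.

In a chain, the pattern ``$k_0$ equal steps followed by a different step'' occurs at the start of each brick and nowhere else, and the repeated step is the direction of the chain. Any $2k$ consecutive steps of a chain contain this pattern. Two chains that share $2k$ steps thus have the same direction and the same division into bricks, which gives (b).
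\end{proof}

\section{The ballistic phase}\label{sec:ballistic}

We will cut a walk into nearly straight pieces and compare it with the walk obtained by pointing all of these pieces to the right. Two cases are handled together.
\begin{itemize}
\item In the \emph{square case}, $\lambda>18$, all four directions are admissible, and $\alpha=1/18$.
\item In the \emph{rectangular case}, $\lambda>0$, only $\pm1$ are admissible, and $\alpha=2/\lambda$.
\end{itemize}
Define $\tau>0$ by $\lambda\alpha=1+10\tau$, and let $\epsilon=\tau/\lambda$. Choose $\gamma\in(1/2,1)$ and $\epsilon'>0$ with
\[
 2\alpha(1-\gamma)+5\epsilon'\le\epsilon,\qquad 1/\epsilon'\ge\alpha+1.
\]
Fix a brick family and let $v=X/k$. Take $\delta\le1/4$ and $r_0\ge4k/\delta$ such that Lemma \ref{lem:crude}(b) and Proposition \ref{prop:corner} hold with accuracy $\epsilon'$, and put $\rho=\delta v/2$. In this section, constants $C$ may depend on these choices. They do not depend on $U$, on $n$, or on the parameter $L$ introduced below.

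\subsection{Regular paths}

\begin{definition}
A self-avoiding walk with $g$ steps is \emph{directed}, with admissible direction $e$, if we can mark edge-disjoint bricks of direction $e$ in it so that the following holds. Call the unmarked steps \emph{defects}. Then for each $t$, at most $\rho t$ of the first $t$ steps and at most $\rho t$ of the last $t$ steps are defects. The walk is \emph{regular} if the marking can be chosen so that, in addition, there are at most $\rho(g-g^\gamma)$ defects in all.
\end{definition}

Chains with an admissible direction are regular. If $\omega$ is directed, then
\begin{equation}\label{eq:cone}
 |\omega_t-\omega_0-tve|\le2\rho t+2k,
\end{equation}
and the term $2k$ can be dropped unless $t$ is interior to a marked brick. The same bound holds from the other end. Since $2\rho\le v/4$, all vertices of a directed path with direction $1$, other than its endpoints, lie strictly between the vertical lines through its endpoints. A concatenation $\omega^1\oplus\dots\oplus\omega^q$ of such paths is therefore self-avoiding, and it is directed. By \eqref{eq:cone}, a loop of scale $r$ that meets $\omega^a$ and an earlier path must meet one of the first $Cr$ vertices of $\omega^a$. Lemma \ref{lem:crude}(a) now gives
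\begin{equation}\label{eq:junction}
 m_r\Big(\omega^a,\bigcup_{a'<a}\omega^{a'}\Big)\le C,\qquad m_r(\omega^1\oplus\dots\oplus\omega^q)\ge\sum_{a}m_r(\omega^a)-Cq.
\end{equation}

The extra condition for regularity lets two long paths absorb a short one. Let $c_0=\rho(2-2^\gamma)$.

\begin{lemma}\label{lem:merge}
Suppose $\omega\oplus\zeta\oplus\omega'$ is self-avoiding, where $\omega,\omega'$ are regular with the same direction and have $g,g'$ steps. If $\zeta$ has $D\le c_0\min(g,g')^\gamma$ steps, then $\omega\oplus\zeta\oplus\omega'$ is regular with that direction.
\end{lemma}

\begin{proof}
Treat all steps of $\zeta$ as defects. For $t>g$, the first $t$ steps contain at most
\[
 \rho(g-g^\gamma)+D+\rho(t-g-D)_+\le\rho t
\]
defects, because $D\le\rho g^\gamma$. The last $t$ steps are handled in the same way. For the total, suppose $g\le g'$ and let $G=g+g'+D$. By concavity, $G^\gamma\le (g')^\gamma+(2^\gamma-1)g^\gamma+D$. Hence
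\[
 \rho(G-G^\gamma)\ge\rho(g-g^\gamma)+\rho\big(g'-(g')^\gamma\big)+c_0g^\gamma,
\]
and the right side bounds the number of defects.
\end{proof}

Fix an integer $L\ge1$. A \emph{decomposition} of $\eta\in\saws_n$ is a representation $\eta=\omega^0\oplus\dots\oplus\omega^p$ in which each piece is labeled either as a regular path or as \emph{junk}. A junk piece is any path with between $1$ and $L$ steps. The decomposition is \emph{reduced} if Lemma \ref{lem:merge} does not apply to any two regular pieces and the part of $\eta$ between them. Repeated merging turns any decomposition into a reduced one. We attach the following objects to a decomposition.
\begin{itemize}
\item $g_a$ is the number of steps of $\omega^a$, and $J$ is the total number of steps in junk pieces.
\item $a^*$ is the index of a longest piece, and
\[
 \Lambda=\sum_{a\ne a^*}\log g_a,\qquad \Pi=\prod_{a\ne a^*}(2g_a).
\]
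\item $\eta^*\in\saws_{n-J}$ is the directed path obtained by deleting the junk, rotating each regular piece to have direction $1$, and concatenating. The copy of $\omega^a$ in $\eta^*$ is $\omega_*^a$.
\end{itemize}

\subsection{The cost of changing direction}

\begin{proposition}\label{prop:energy}
For every reduced decomposition of $\eta\in\saws_n$ with $n\geq 3$,
\[
 \Phi(\eta)\le\Phi(\eta^*)+\sum_{\rm junk}\Phi(\omega^a)-(\alpha-\epsilon)\Lambda+\epsilon\log n+C(p+1)\log(2L).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:Phi}, $\Phi(\eta^*)-\Phi(\eta)=\sum_r\Delta_r$, where $\Delta_r=m_r(\eta^*)-m_r(\eta)$.

\emph{Large and small scales.} By Lemma \ref{lem:crude}(c), the scales $r\ge n$ contribute at least $-\epsilon'\log n-C$. For any $r$, \eqref{eq:junction} gives $\Delta_r\ge-\sum_{\rm junk}m_r(\omega^a)-C(p+1)$. Since $m_r(\{0\})\le C$, the scales $r<\min(n,r_0L)$ contribute at least
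\[
 -\sum_{\rm junk}\Phi(\omega^a)-C(p+1)\log(2L).
\]

\emph{Runs.} For the rest of the proof, $r_0L\le r<n$. A piece is \emph{long} at scale $r$ if $g_a\ge r/\rho$. Long pieces are regular. Removing them leaves a sequence of subpaths, some of which may be single points, and we call these \emph{runs}. A run is \emph{interior} if it lies between two long pieces. At most two runs are not interior. A run with $D$ steps is \emph{tame} if $D\le\delta r/2$, and \emph{wild} otherwise.

Apply \eqref{eq:hunter} to the long pieces of $\eta$, and also to their copies in $\eta^*$. In $\eta^*$ it is an equality, since each long piece spans a vertical strip of width greater than $2r$. Subtracting gives
\begin{equation}\label{eq:Delta}
 \Delta_r\ge\sum_{\text{interior runs}}\big[m_r(\omega^a,\omega^{a'})-m_r(\omega_*^a,\omega_*^{a'})\big]-\sum_{\text{runs }\zeta}m_r(\zeta),
\end{equation}
where $a<a'$ index the long pieces on the two sides of an interior run. This step needs no information about how distant parts of $\eta$ are placed relative to one another.

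\emph{Wild runs.} By \eqref{eq:junction} and Lemma \ref{lem:crude}(a), a wild run contributes at least $-C(1+D/r)$ to \eqref{eq:Delta}. Because $D>\delta r/2$, this is at least $-CD/r$. Runs consist of pieces that are not long, so
\begin{equation}\label{eq:wild}
 \sum_r\sum_{\rm runs}\frac Dr\le\sum_{a=0}^p\ \sum_{r>\rho g_a}\frac{g_a}r\le\frac{2(p+1)}\rho.
\end{equation}
Summed over all scales, the wild runs therefore number at most $C(p+1)$ and contribute at least $-C(p+1)$.

\emph{Tame runs.} A tame run has $m_r(\zeta)\le\epsilon'$. The tame runs that are not interior thus contribute at least $-2\epsilon'(\log_2n+1)$ in all. Now consider a tame interior run, and let $e,e'$ be the directions of $\omega^a,\omega^{a'}$. By \eqref{eq:cone} and the choice of $\rho$ and $r_0$, these two pieces are $(\delta,r)$-arms from the last vertex of $\omega^a$, in directions $-e$ and $e'$. Likewise, $\omega_*^a$ and $\omega_*^{a'}$ are arms in directions $-1$ and $1$. Call the run \emph{neutral} if $e=e'$, and \emph{charged} otherwise.

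By Proposition \ref{prop:corner}, a neutral run contributes at least $-3\epsilon'$, and a charged run contributes at least $\alpha\log2-3\epsilon'$. Indeed, if $e'=\pm ie$ we are in the square case and $\psi(\pi/2)-\psi(\pi)=\alpha$. If $e'=-e$, the arms in $\eta$ make angle $0$ and we use $1/\epsilon'\ge\alpha+1$.

\emph{Counting.} If any piece is long, then $\omega^{a^*}$ is long. So the number of interior runs, summed over all scales, is
\[
 \sum_{a\ne a^*}\#\{r:r_0L\le r\le\rho g_a\}.
\]
This lies between $\Lambda/\log2-Cp\log(2L)$ and $\Lambda/\log2$.

It remains to bound the number of neutral tame runs. Assign the pair $(a,a')$ to its shorter member, breaking ties so that $a^*$ is never chosen, and let $g$ be the length of that member. The other member is the nearest piece on that side with at least $g$ steps, so each index receives at most two pairs. The decomposition is reduced, so the run between a neutral pair has $D>c_0g^\gamma$ steps. It is a tame run only at scales with $2D/\delta\le r\le\rho g$, and there are at most $(1-\gamma)\log_2g+C$ of these. There are thus at most $2(1-\gamma)\Lambda/\log2+Cp$ neutral tame runs in all.

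It follows that the number of charged tame runs is at least
\[
 [1-2(1-\gamma)]\,\frac{\Lambda}{\log2}-C(p+1)\log(2L).
\]
Adding all the contributions and using $2\alpha(1-\gamma)+5\epsilon'\le\epsilon$ completes the proof.
\end{proof}

\subsection{Summing over decompositions}

Let $B_j$ be the total weight of the directed paths in $\saws_j$ with direction $1$, and set $B_0=1$. In the next statement, the constants $C'$ may depend on everything except $n$, $\eta$ and $J$.

\begin{proposition}\label{prop:peierls}
Suppose there are constants $s_0,s_1,b',C_0,C'$ such that
\begin{enumerate}
\item[(i)] each $\eta\in\saws_n$ has a reduced decomposition with
\[
 U(\eta)\le U(\eta^*)+(s_1-s_0)J-b'p+C';
\]
\item[(ii)] $Z_g^0\le C_0e^{s_0g}$ for $g\le L$;
\item[(iii)] $B_{n-J}\,e^{s_1J}\le C'Z_n$ for $0\le J\le n$.
\end{enumerate}
There is $C_1$, depending only on $C_0$ and the choices made at the start of this section, such that if $b'\ge C_1\log(2L)$, then for $n\geq 3$
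\begin{equation}\label{eq:moment}
 \sum_{\eta\in\saws_n}w(\eta)\,\Pi(\eta)^{8\tau}\le C'n^\tau\max_{0\le J\le n}B_{n-J}\,e^{s_1J},
\end{equation}
and the walk is ballistic.
\end{proposition}

\begin{proof}
Fix a decomposition as in (i) for each $\eta$. Since $\lambda(\alpha-\epsilon)=1+9\tau$ and $\lambda\epsilon=\tau$, Proposition \ref{prop:energy} gives
\[
 w(\eta)\Pi(\eta)^{8\tau}\le C'n^\tau(2L)^{C(p+1)}e^{-b'p}\,e^{(s_1-s_0)J}\,w(\eta^*)\prod_{\rm junk}e^{\lambda\Phi(\omega^a)}\prod_{a\ne a^*}g_a^{-1-\tau}.
\]
The walk $\eta$ is determined by the following data: $p$ and $a^*$; the label of each piece, which is a direction or ``junk''; the lengths $g_a$ for $a\ne a^*$; the junk pieces; and $\eta^*$. Summing over $\eta^*$ gives at most $B_{n-J}$. By (ii), summing over the junk pieces gives at most $(1+C_0)^{p+1}e^{s_0J}$. The left side of \eqref{eq:moment} is therefore at most its right side multiplied by
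\[
 \sum_{p\ge0}(p+1)\big[5(1+C_0)(2L)^C\big]^{p+1}e^{-b'p}\Big(\sum_{g\ge1}g^{-1-\tau}\Big)^p.
\]
This series converges if $C_1$ is large enough, which proves \eqref{eq:moment}.

By (iii), $\E_n[\Pi^{8\tau}]\le C'n^\tau$. A product of numbers that are at least $2$ is at least their sum, so $\Pi\ge n-g_{a^*}$. Markov's inequality gives
\[
 \Prob_n\{n-g_{a^*}\ge\sqrt n\}\le C'n^{-3\tau}.
\]
Off this event, and for large $n$, the longest piece is regular with some direction $e$. Then \eqref{eq:cone} gives $|\eta_n-nve|\le vn/4+2\sqrt n$.
\end{proof}

\subsection{Proof of ballisticity}

\begin{proof}[Proof of Theorems \ref{thm:main}(b) and \ref{thm:rect}(a)]
Let $\bricks$ consist of one step to the right, and take $L=1$ and $s_0=s_1=0$. Condition (ii) holds with $C_0=Z_1^0$. Appending $J$ steps to the right to a directed path with direction $1$ leaves $U$ unchanged and does not decrease $\Phi$. This gives (iii).

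For $U=-b\turn$, start from the decomposition into single steps, all regular, and reduce it. Consecutive pieces then have different directions. The first and last steps of a piece are not defects, so $\turn(\eta)=\turn(\eta^*)+p$. Thus (i) holds with $b'=b$.

For $U=-b\vrt$, start from single steps, labeling the horizontal ones regular and the vertical ones junk, and reduce. Two consecutive pieces cannot both be regular: equal directions would have been merged, and opposite directions would violate self-avoidance. So $J\ge p/2$. Since $\vrt(\eta)=\vrt(\eta^*)+J$, (i) holds with $b'=b/2$.

In both cases $C_1$ does not depend on $b$, so Proposition \ref{prop:peierls} applies for all large $b$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(c) and \ref{thm:rect}(b)]
Take the brick family that Lemma \ref{lem:bricks} gives for the zero weight and $f'=f_0-h/4$. Let $M\ge10$ and $L=Mk$. Let $Y(\eta)$ be the number of times $t$ such that $\eta[t,t+L]$ is a chain with an admissible direction, and set
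\[
 U(\eta)=hk\,Y(\eta).
\]
This is a local weight with the required symmetries. By Lemma \ref{lem:bricks}(b), the times counted by $Y$ are at least $k$ apart, so $0\le U(\eta)\le h|\eta|$.

Let $s_0=f_0+h/4$ and $s_1=f_0+3h/4$. Condition (ii) holds with a constant $C_0$ that does not depend on $M$. For (iii), take a directed path with $n-J$ steps, append a chain of $j=\lfloor J/k\rfloor$ bricks, and then append $J-jk$ steps to the right. This increases $\Phi$ by at least the value of $\Phi^\circ$ on the chain, and increases $Y$ by at least $j-M$. Lemma \ref{lem:bricks}(a) gives
\[
 Z_n\ge B_{n-J}\,e^{(f_0-h/4)jk+hk(j-M)},
\]
which is (iii).

For (i), consider the maximal chains in $\eta$ that have an admissible direction and at least $M$ bricks. Any two share fewer than $2k$ steps. Removing the first and last brick of each leaves edge-disjoint chains, which we label regular. Cut each remaining stretch of $\eta$ into junk pieces, all but one of which have exactly $L$ steps, and reduce. If $q$ regular pieces remain, then $p\le2q+J/L$.

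Each regular piece begins and ends with a chain of at least $M-2$ bricks. Of the subpaths counted by $Y(\eta)$, at most $2q$ fail to lie in a single regular piece. In $\eta^*$, each of the $q-1$ junctions is straddled by at least $M-3$ chains of $M$ bricks that straddle no other junction. Hence
\[
 Y(\eta^*)-Y(\eta)\ge(M-3)(q-1)-2q\ge Mq/2-M,
\]
and so
\[
 U(\eta)\le U(\eta^*)-hLq/2+hL\le U(\eta^*)+hJ/2-hLp/4+hL.
\]
This is (i) with $b'=hL/4$. For large $M$ we have $hL/4\ge C_1\log(2L)$, and Proposition \ref{prop:peierls} applies.
\end{proof}

\section{The sub-ballistic phase}\label{sec:sub}

In this section $0\le\lambda<18$, and $U$ is invariant under rotation by $\pi/2$. We assume that the walk is not sub-ballistic, and we show that inserting corners then raises the free energy above $f$.

\subsection{A stationary limit}

Let $\Omega$ be the compact, shift-invariant set of step sequences of two-sided infinite self-avoiding walks with $\eta_0=0$. For a stationary law $P$ on $\Omega$, let $H_k(P)$ be the entropy of $(\sigma_1,\dots,\sigma_k)$, and put
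\[
 S(P)=\lim_{k\to\infty}\frac1k\Big(H_k(P)+E_P\big[\log w(\eta[0,k])\big]\Big).
\]
The limit exists by \eqref{eq:subadd}. By Jensen's inequality the expression in parentheses is at most $\log Z_k$, so $S(P)\le f$.

\begin{lemma}\label{lem:ergodic}
If the walk is not sub-ballistic, there is an ergodic $P$ with $S(P)=f$ and $E_P[\sigma_1]\ne0$.
\end{lemma}

\begin{proof}
There are $v_0>0$ and a sequence of $n$ along which $\Prob_n\{\diam\eta\ge v_0n\}=e^{-o(n)}$. Let $Q_n$ be $\Prob_n$ conditioned on this event, and write $H$ for entropy. Then $H(Q_n)+E_{Q_n}[\log w]=fn+o(n)$. Let $Q_{n,k}$ be the law of $(\sigma_{t+1},\dots,\sigma_{t+k})$ under $Q_n$ when $t$ is uniform on $\{0,\dots,n-k\}$. Along a subsequence these laws converge, for every $k$, to the marginals of a stationary law $\bar P$ on $\Omega$.

Cut $\eta$ into blocks of $k$ steps, and average over the $k$ possible offsets. Subadditivity and concavity of entropy, together with \eqref{eq:subadd}, give
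\[
 H(Q_n)+E_{Q_n}[\log w]\le\frac nk\Big(H(Q_{n,k})+E_{Q_{n,k}}[\log w]+C\Big)+O(k).
\]
Letting $n\to\infty$ and then $k\to\infty$, we get $S(\bar P)=f$. In the same way, $\diam\eta$ is at most $O(k)$ plus the sum of the distances between the endpoints of the blocks. This gives $E_{\bar P}|\eta_k|\ge v_0k$ for every $k$. By the ergodic theorem, the ergodic components of $\bar P$ with nonzero mean step have positive measure.

Finally, $S(\bar P)$ is the average of $S$ over the ergodic components. For the entropy this is Jacobs' theorem \cite[Theorem 8.4]{Wal}, and for the other term it follows from bounded convergence. Since $S\le f$, almost every component has $S=f$.
\end{proof}

Fix such a $P$ and let $v=E_P[\sigma_1]\in\C$. Choose $\epsilon>0$ with $\lambda(1/18+5\epsilon)<1$. Take $\delta\le1/5$ and $r_0$ as in Lemma \ref{lem:crude}(b) and Proposition \ref{prop:corner}. Call a time $t$ \emph{good} for a path $\eta$ if
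\begin{equation}\label{eq:good}
 |\eta_s-\eta_t-(s-t)v|\le\delta|v|\,|s-t|+A\qquad\text{for all }s.
\end{equation}
By the ergodic theorem we can fix $A$ such that $P\{0\text{ is good}\}>11/12$. Let $\mathcal G_n$ be the set of $\eta\in\saws_n$ for which at most $n/12$ times are not good. Apply the Shannon--McMillan--Breiman theorem to the steps, Kingman's theorem to $\Phi$, and Birkhoff's theorem to $U$ and to the good times. Since $S(P)=f$, we obtain
\begin{equation}\label{eq:typical}
 \sum_{\eta\in\mathcal G_n}w(\eta)\ge e^{fn-o(n)}.
\end{equation}

\subsection{Inserting corners}

Let $L$ be a large integer, and let $n\to\infty$ with $L$ fixed. Constants below may depend on the choices already made, but not on $L$ or $n$.

Consider the windows $[(3j+1)L,(3j+2)L)$ for $0\le j<\lfloor n/3L\rfloor$. If $\eta\in\mathcal G_n$, at most $n/6L$ of them contain fewer than $L/2$ good times. So at least $p:=\lfloor n/7L\rfloor$ of them contain $L/2$ or more. Choose one good time from each of the first $p$ such windows. This gives at least $(L/2)^p$ sequences $\mathbf t=(t_1<\dots<t_p)$. The times in each sequence are at least $2L$ apart and at least $L$ from $0$ and $n$.

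We now build a walk $\tilde\eta$ from $(\eta,\mathbf t)$. Fix an integer $A'>2A/|v|$. Let $t_a^-$ and $t_a^+$ be the first and last times that $\eta$ is in the closed square of side $2A'$ centered at $\eta_{t_a}$. By \eqref{eq:good}, $A'\le|t_a^\pm-t_a|\le C$. Set $t_0=t_0^+=0$ and $t_{p+1}=t_{p+1}^-=n$, and define the pieces
\[
 \omega^a=\eta[t_a^+,t_{a+1}^-],\qquad 0\le a\le p.
\]
Let $e_a=1$ for even $a$ and $e_a=i$ for odd $a$. Multiply the steps of $\eta$ in $(t_a,t_{a+1}]$ by $e_a$, and call the resulting path $\xi$. For $1\le a\le p$, replace $\xi[t_a^-,t_a^+]$ by a shortest lattice path with the same endpoints, chosen by a fixed rule. We call this path a \emph{connector}. It lies in the square of side $2A'$ centered at $\xi_{t_a}$. The result of these replacements is $\tilde\eta$, and $\tilde\omega^a$ denotes the copy of $\omega^a$ in it.

\begin{lemma}\label{lem:map}
If $L$ is large, $\tilde\eta$ is self-avoiding and its length is within $Cp$ of $n$. Each walk arises from at most $C^p$ pairs $(\eta,\mathbf t)$.
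\end{lemma}

\begin{proof}
The statement about length is clear. Let $\phi(z)$ be the component of $z$ along the unit vector $e^{i\pi/4}v/|v|$, so that $\phi(v)=\phi(iv)=|v|/\sqrt2$. By \eqref{eq:good}, for $1\le a\le p$,
\begin{equation}\label{eq:slab}
 \phi(\xi_s)-\phi(\xi_{t_a})\ge\tfrac12|v|(s-t_a)-A,\qquad t_a\le s\le t_{a+1}.
\end{equation}
The corresponding bound holds backward from $t_a$. The lines $\{\phi=\phi(\xi_{t_a})\}$ therefore divide the plane into open strips of width at least $|v|L-A$ and two half-planes. By the choice of $A'$, the pieces $\tilde\omega^0,\dots,\tilde\omega^p$ lie in these regions in order. For large $L$ the squares are disjoint, and the $a$th square meets only the regions of $\tilde\omega^{a-1}$ and $\tilde\omega^a$. A square is invariant under rotation by $\pi/2$ about its center, so these two pieces meet it only at the endpoints of the connector. Thus $\tilde\eta$ is self-avoiding.

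Define the \emph{type} of $(\eta,\mathbf t)$ to be the list of windows used, together with the number $t_a-t_a^-$ and the steps of $\eta[t_a^-,t_a^+]$ for each $a$. There are at most $C^p$ types. The type, $\mathbf t$ and $\tilde\eta$ determine $\eta$. It is therefore enough to show that the type and $\tilde\eta$ determine each $t_a$ to within a constant.

Suppose $(\eta,\mathbf t)$ and $(\eta',\mathbf t')$ have the same type and the same image, and let $d=t_a'-t_a\in[0,L)$. In the two descriptions of $\tilde\eta$, the $a$th connector starts at times that differ by $d$. Consider the displacement of $\tilde\eta$ between these two times. By \eqref{eq:good} for $\eta$ at $t_a$, it is within $\delta|v|d+C$ of $d\,e_av$. By \eqref{eq:good} for $\eta'$ at $t_a'$, it is within $\delta|v|d+C$ of $d\,e_{a-1}v$. Hence $(\sqrt2-2\delta)|v|\,d\le C$.
\end{proof}

\begin{lemma}\label{lem:cost}
We have $\Phi(\tilde\eta)\ge\Phi(\eta)-p\,[(1/18+5\epsilon)\log L+C]-C\log n$.
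\end{lemma}

\begin{proof}
Let $c_1>0$ be a small constant, and suppose first that $r\le c_1L$. The strips are then wider than $2r$, so \eqref{eq:hunter} is an equality for the pieces of $\tilde\eta$. Hence
\[
 m_r(\tilde\eta)-m_r(\eta)\ge\sum_{a=1}^p\Big[m_r(\omega^{a-1},\omega^a)-m_r(\tilde\omega^{a-1},\tilde\omega^a)-m_r\big(\eta[t_a^-,t_a^+]\big)\Big].
\]
Let $r_1\ge r_0$ be a large constant. For $r<r_1$, each bracket is at least $-C$, by \eqref{eq:slab} and Lemma \ref{lem:crude}(a). For $r_1\le r\le c_1L$, \eqref{eq:good} shows that $\omega^{a-1},\omega^a$ are $(\delta,r)$-arms from $\eta_{t_a}$ at angle $\pi$, and that $\tilde\omega^{a-1},\tilde\omega^a$ are $(\delta,r)$-arms from $\xi_{t_a}$ at angle $\pi/2$. By Proposition \ref{prop:corner} and Lemma \ref{lem:crude}(b), each bracket is then at least $-\frac1{18}\log2-3\epsilon$. There are at most $\log_2L$ such scales.

For the scales $c_1L<r<n$ we use only $m_r(\eta)\le Cn/r$. Their total contribution is at least $-Cn/L\ge-Cp$. By Lemma \ref{lem:crude}(c), the scales $r\ge n$ contribute at least $-C\log n$.
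\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By rotation invariance, $U(\tilde\eta)\ge U(\eta)-Cp$. Combining this with \eqref{eq:typical} and Lemmas \ref{lem:map} and \ref{lem:cost}, we get
\[
 \sum_{|j-n|\le Cp}Z_j\ge e^{fn-o(n)}\Big(C^{-1}L^{1-\lambda(1/18+5\epsilon)}\Big)^p.
\]
The left side is at most $e^{fn+Cp+o(n)}$. The power of $L$ is positive and $p\sim n/7L$. For large $L$ we reach a contradiction as $n\to\infty$.
\end{proof}

\section{Walks in a domain}\label{sec:domain}

We first show that the hypothesis of Corollary \ref{cor:domain} rules out supercritical $\beta$.

\begin{lemma}\label{lem:super}
Suppose $U$ is invariant under reflection in both axes and $\beta<f$. Then $|\nu_N|\ge e^N$ for all large $N$.
\end{lemma}

\begin{proof}
Take the bricks of Lemma \ref{lem:bricks} for some $f'\in(\beta,f)$. Let $j=\lfloor N/4Kk\rfloor$, and fix an even integer $q$. Let $\mathcal Q\subset A_N$ be the square centered at $0$ with side $2\lfloor N/2K\rfloor$.

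Follow a shortest path from $z_N$ to $0$ until it reaches $\partial\mathcal Q$. Go along $\partial\mathcal Q$ to the middle of the top side, and then down to height $5kq$. Next traverse $q$ chains of $j$ bricks, at heights $5kq,5k(q-1),\dots,5k$. Their directions alternate between $1$ and $-1$, and each is joined to the next by a vertical segment. The last chain ends on the imaginary axis, and we go down from there to $0$.

For large $N$ this is a self-avoiding walk. The boxes of its bricks are disjoint and lie in $\mathcal Q$, so $\log F_\eta(A_N)$ is at least the sum of $\Phi^\circ$ over the bricks. At most $CN$ steps lie outside the chains, where $C$ does not depend on $q$. By Lemma \ref{lem:bricks}(a),
\[
 \log|\nu_N|\ge q(f'-\beta)jk-CN-Cq.
\]
This exceeds $N$ for large $N$ if $q$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:domain}]
By Lemma \ref{lem:super}, $\beta\ge f$. The loops in $A_N$ that visit $0$ have measure $\log G_{A_N}(0,0)$, where $G$ is the Green's function \cite[Chapter 9]{LL}. This is at most $\log N$ for large $N$. The other loops that meet $\eta$ have measure at most $\Phi(\eta)$. Hence
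\begin{equation}\label{eq:domain}
 \nu_N(\eta)\le N^\lambda e^{-f|\eta|}\,w(\eta).
\end{equation}

(a) Every walk from $z_N$ to $0$ has diameter and length at least $N/K$. By \eqref{eq:domain} and Theorem \ref{thm:main}(a), for each $K'$ the walks with $|\eta|\le K'N$ have total mass at most $e^{-cN}$ for large $N$. This is negligible compared with $N^{-K}$.

(b) We use the notation of Section \ref{sec:ballistic}, but constants may now depend on $U$. Concatenate $q$ directed paths with direction $1$ and $j\ge3$ steps each. Use \eqref{eq:junction} for $r<j$ and Lemma \ref{lem:crude}(c) for $r\ge j$. These show that $\Phi$ of the concatenation is at least the sum of the values of $\Phi$ on the parts, minus $Cq\log j$. So $Z_{qj}\ge(B_j\,j^{-C})^q$, and letting $q\to\infty$ gives $B_j\le j^Ce^{fj}$. Condition (iii) of Proposition \ref{prop:peierls} with $J=n$ shows that $s_1\le f$. Hence \eqref{eq:moment} gives
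\[
 \sum_{\eta\in\saws_n}w(\eta)\,\Pi(\eta)^{8\tau}\le Cn^Ce^{fn}.
\]

If $\eta$ is in the support of $\nu_N$, then by \eqref{eq:cone} each of its pieces has at most $M$ steps, where $M$ is a fixed integer multiple of $N$. The function $g^{-1}\log(2g)$ is nonincreasing on the positive integers, so $\Pi(\eta)\ge M^{|\eta|/M-1}$. Together with \eqref{eq:domain}, this gives
\[
 \nu_N\{|\eta|=n\}\le CN^\lambda n^C\,M^{-8\tau(n/M-1)}.
\]
Summing over $n\ge qM$ gives at most $N^{C-8\tau q}$ for large $N$, where $C$ does not depend on $q$. For large $q$ this is $o(|\nu_N|)$, so $|\eta|/N$ is tight.

Length is lower semicontinuous under uniform convergence modulo reparameterization, so every subsequential limit is rectifiable. On the other hand, $SLE_\kappa$ has Hausdorff dimension $\min(2,1+\kappa/8)>1$ \cite{Bef}.
\end{proof}

\begin{remark}
The following comparison is only a heuristic. Theorem \ref{thm:main} concerns the stability of straight paths, and one can also ask about the stability of $SLE_\kappa$. The winding variance formula of \cite{WW} suggests that weighting the curve by $\cos(s\vartheta)$, where $\vartheta$ is the tangent angle, is a relevant perturbation when $\kappa(s^2-1)<8$. For $s=2$ this condition is $\cent<0$, in agreement with Theorem \ref{thm:rect}. For $s=4$ it is $\cent<-164/5$. This suggests a window $-36<\cent<-32.8$ in which the square lattice walk is neither ballistic nor $SLE$.
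\end{remark}

\section{Loop measure estimates}\label{sec:loops}

We parameterize loops by $[0,1]$ and use the supremum norm. Let $\mu$ be the Brownian loop measure \cite{LW}. The root and the duration of a loop are chosen according to area times $(2\pi t^2)^{-1}dt$, and the loop is then a Brownian bridge. Let $\mu_1$ be the restriction of $\mu$ to the loops with diameter in $[1,2)$. It is finite on the loops in any bounded region.

We use the convergence of the random walk loop measure to $\mu$ \cite{LT} in the following form. If $\mathcal O$ is an open set of loops, and $\mathcal C$ is a closed set of loops that all lie in a bounded region, then
\begin{equation}\label{eq:weak}
 \liminf_{r\to\infty}m_r(r\mathcal O)\ge\mu_1(\mathcal O),\qquad \limsup_{r\to\infty}m_r(r\mathcal C)\le\mu_1(\mathcal C).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:crude}]
By \eqref{eq:weak}, the $m_r$-measure of the loops that meet a disk of radius $r$ is bounded for large $r$. It is finite for each $r$. A path with $g$ steps is covered by at most $1+g/r$ such disks, which gives (a). Part (b) follows from \eqref{eq:weak}, because the loops through a given point form a $\mu$-null set.

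For (c), assume $\omega_0=0$. By (a), it is enough to treat $r\ge4n$. The loops concerned avoid $0$, meet $B=\{|x|\le n\}$, and leave $B'=\{|x|<2n\}$. For $x,y\in B\setminus\{0\}$, let $T(x,y)$ be the probability that a random walk from $x$ leaves $B'$ and next enters $B$ at $y$, without visiting $0$. Root each loop at one of the $j$ times at which it returns to $B$ after leaving $B'$. This shows that the measure of these loops is $\sum_{j\ge1}j^{-1}\tr T^j$.

If we drop the condition of avoiding $0$, then $T(x,y)$ becomes a harmonic function of $x\in B'$. The Harnack inequality therefore gives $T(x,y)\le C\chi(y)$ for a probability vector $\chi$. A walk from $B$ hits $0$ before leaving $B'$ with probability at least $c/\log n$ \cite[Chapter 6]{LL}, so the row sums of $T$ are at most $1-c/\log n$. Hence
\[
 \tr T^j\le C\sum_{x,y}\chi(y)\,T^{j-1}(y,x)\le C(1-c/\log n)^{j-1}.
\]
Dividing by $j$ and summing gives (c).
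\end{proof}

\subsection{Loops that meet two rays}

\begin{lemma}\label{lem:rays}
The $\mu_1$-measure of the loops that meet two rays from $0$ at angle $\theta\in(0,\pi]$ is $\psi(\theta)\log2$.
\end{lemma}

\begin{proof}
The loop measure is conformally invariant \cite{LW}, also between Riemann surfaces \cite{WX}. The logarithm takes $\C\setminus\{0\}$ to the cylinder $\C/2\pi i\Z$, and takes the rays to two horizontal lines. A horizontal translation preserves the event of meeting both lines. It shifts the real part of the root and the logarithm of the planar diameter by the same amount. By Fubini's theorem, the measure we want is therefore $\log2$ times the measure of the loops that meet both lines, per unit length of the real part of the root.

Let $\Theta^\circ(t)$ be the trace of the heat kernel on a circle of length $2\pi$, and let $\Theta_l(t)$ be the trace of the Dirichlet heat kernel on an interval of length $l$. By inclusion--exclusion, the measure per unit length is
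\[
 \int_0^\infty\frac{dt}{t\sqrt{2\pi t}}\,\big[\Theta^\circ(t)-2\Theta_{2\pi}(t)+\Theta_\theta(t)+\Theta_{2\pi-\theta}(t)\big].
\]
The method of images gives
\[
 \Theta^\circ(t)=\frac{2\pi}{\sqrt{2\pi t}}\Big(1+2\sum_{j\ge1}e^{-2\pi^2j^2/t}\Big),\qquad
 \Theta_l(t)=\frac{l}{\sqrt{2\pi t}}\Big(1+2\sum_{j\ge1}e^{-2l^2j^2/t}\Big)-\frac12 .
\]
The terms without exponentials cancel. Since $\int_0^\infty t^{-2}e^{-c/t}\,dt=1/c$, the remaining terms of $\Theta^\circ$ contribute $1/6$, and those of $\Theta_l$ contribute $\pi/(12l)$. The total is
\[
 \frac16-\frac1{12}+\frac{\pi}{12\theta}+\frac{\pi}{12(2\pi-\theta)}=\psi(\theta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corner}]
Consider any sequence of pairs of arms with $\delta\to0$ and $r\to\infty$. After a lattice translation and passage to a subsequence, we may assume that $|x|\le1$, that $\theta$ is constant, and that the directions converge to $e$ and $e'$. Rescale by $1/r$. It suffices to show that $m_r(\omega,\omega')$ tends to $\psi(\theta)\log2$ if $\theta\ne0$, and to infinity if $\theta=0$.

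For the upper bound, suppose $\theta\ne0$ and fix $s>0$. Let $\mathcal C_s$ be the set of loops of diameter at most $2$ that come within distance $s$ of both rays $e[0,\infty)$ and $e'[0,\infty)$. It is closed, and its loops lie in a bounded region. Far enough along the sequence, every rescaled loop of scale $r$ that meets both arms is in $\mathcal C_s$. As $s\downarrow0$, $\mu_1(\mathcal C_s)$ decreases to the measure in Lemma \ref{lem:rays}. The upper bound follows from \eqref{eq:weak}.

For the lower bound, say that a loop \emph{$s$-crosses} the ray $[0,\infty)$ if it has a subarc in $\{s<\Re z<1/s\}$ that joins $\{\Im z<-s\}$ to $\{\Im z>s\}$. Define this for other rays by rotation. The set $\mathcal O_s$ of loops that $s$-cross both of our rays is open. Far enough along the sequence, each rescaled arm contains a lengthwise crossing of the corresponding rotation of the rectangle $[s,1/s]\times[-s,s]$. By planarity, a rescaled lattice loop in $\mathcal O_s$ then shares a vertex with each arm. So $\liminf m_r(\omega,\omega')\ge\mu_1(\mathcal O_s)$.

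Almost every Brownian loop avoids $0$, and if it hits a ray, it immediately visits both sides of that ray. As $s\downarrow0$, $\mu_1(\mathcal O_s)$ therefore increases to the $\mu_1$-measure of the loops that meet both rays. For $\theta\ne0$ this is $\psi(\theta)\log2$. For $\theta=0$ the rays coincide, and the measure is infinite by translation invariance.
\end{proof}

\begin{thebibliography}{ACCN88}\small
\bibitem[ACCN88]{ACCN} M. Aizenman, J. T. Chayes, L. Chayes and C. M. Newman. Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models. \emph{J. Stat. Phys.} 50, 1988.
\bibitem[APPP26]{APPP} E. Arik\"ok, C. Panagiotis, N. Pischke and T. Powell. Quantitative sub-ballisticity of self-avoiding walk on $\Z^d$. arXiv:2610.40520.
\bibitem[Bef08]{Bef} V. Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36, 2008.
\bibitem[CP88]{CP} J. Cardy and I. Peschel. Finite-size dependence of the free energy in two-dimensional critical systems. \emph{Nuclear Phys. B} 300, 1988.
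\bibitem[DGT20]{DGT} H. Duminil-Copin, C. Garban and V. Tassion. Long-range models in 1D revisited. arXiv:2011.04642.
\bibitem[DH13]{DH} H. Duminil-Copin and A. Hammond. Self-avoiding walk is sub-ballistic. \emph{Comm. Math. Phys.} 324, 2013.
\bibitem[FS82]{FS} J. Fr\"ohlich and T. Spencer. The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. \emph{Comm. Math. Phys.} 84, 1982.
\bibitem[HL21]{HL} V. O. Healey and G. F. Lawler. $N$-sided radial Schramm--Loewner evolution. \emph{Probab. Theory Related Fields} 181, 2021. arXiv:2002.04128.
\bibitem[Hun76]{Hun} D. Hunter. An upper bound for the probability of a union. \emph{J. Appl. Probab.} 13, 1976.
\bibitem[HW62]{HW} J. M. Hammersley and D. J. A. Welsh. Further results on the rate of convergence to the connective constant of the hypercubical lattice. \emph{Quart. J. Math.} 13, 1962.
\bibitem[IN88]{IN} J. Z. Imbrie and C. M. Newman. An intermediate phase with slow decay of correlations in one dimensional $1/|x-y|^2$ percolation, Ising and Potts models. \emph{Comm. Math. Phys.} 118, 1988.
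\bibitem[Kac66]{Kac} M. Kac. Can one hear the shape of a drum? \emph{Amer. Math. Monthly} 73, 1966.
\bibitem[Ken00]{Ken} R. Kenyon. The asymptotic determinant of the discrete Laplacian. \emph{Acta Math.} 185, 2000.
\bibitem[KL06]{KL} M. J. Kozdron and G. F. Lawler. The configurational measure on mutually avoiding SLE paths. arXiv:math/0605159.
\bibitem[KL11]{KeL} T. Kennedy and G. F. Lawler. Lattice effects in the scaling limit of the two-dimensional self-avoiding walk. arXiv:1109.3091.
\bibitem[KY10]{KY} G. Kozma and A. Yadin. I knew I should have taken that left turn at Albuquerque. arXiv:1008.4258.
\bibitem[LL10]{LL} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem[LSW04]{LSW} G. F. Lawler, O. Schramm and W. Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.} 32, 2004.
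\bibitem[LT07]{LT} G. F. Lawler and J. A. Trujillo Ferreras. Random walk loop soup. \emph{Trans. Amer. Math. Soc.} 359, 2007.
\bibitem[LW04]{LW} G. F. Lawler and W. Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields} 128, 2004.
\bibitem[Smi17]{Smi} D. Smirnova. Sub-ballisticity of self-repelling polymers in $\Z^d$. arXiv:1706.02184.
\bibitem[Tho69]{Tho} D. J. Thouless. Long-range order in one-dimensional Ising systems. \emph{Phys. Rev.} 187, 1969.
\bibitem[Wal82]{Wal} P. Walters. \emph{An Introduction to Ergodic Theory}. Springer, 1982.
\bibitem[WW03]{WW} B. Wieland and D. B. Wilson. Winding angle variance of Fortuin--Kasteleyn contours. \emph{Phys. Rev. E} 68, 2003.
\bibitem[WX24]{WX} Y. Wang and Y. Xue. The Brownian loop measure on Riemann surfaces and applications to length spectra. Preprint, 2024.
\end{thebibliography}
\end{document}
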